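\documentclass[10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\la}{\lambda}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\jt}{\langle t\rangle}

\begin{document}

\title{Resonances and the number of localized states\\
in the supersymmetric $x^2y^2$ system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the supersymmetric $x^2y^2$ potential, in which localized states
have been seen numerically inside the continuous spectrum. We construct its
scattering matrix and prove that eigenvalues and poles of this matrix
together number
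$\frac2\pi E^{3/2}\big(\ln E+\frac43(\gamma_E+\ln2-2)\big)+O(E^{5/4}\ln E)$
up to energy $E$. Almost all of them lie close to the real axis. We also
bound the time delay from below at every high energy. It follows that at
least $cE^{3/2}$ of these states are resonances of nonzero width. Whether
any of them is exactly normalizable is left open.
\end{abstract}

Supersymmetric Yang--Mills quantum mechanics (SYMQM) describes regularized
supermembranes and, with sixteen supercharges, is the matrix model proposed
for M-theory \cite{bfss}. Its potential has flat directions, so an excited
localized state has to lie inside a continuum. Infinitely many positive
eigenvalues were recently shown to exist in the $SU(2)$ matrix model
\cite{openai}; see also \cite{sethi}, and \cite{bajaj} for numerical bound
states and resonances.

The standard toy model for this situation is the supersymmetric $x^2y^2$
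potential of de Wit, L\"uscher and Nicolai \cite{dwln}, who showed that its
spectrum is $[0,\infty)$. Zero is not an eigenvalue \cite{ghh}. Korcyl
\cite{korcyl} argued, from a Born--Oppenheimer model and a diagonalization in
Fock space, that a discrete series of localized states coexists with the
continuum, and located one near $E=5$. The nature of these states remained
unsettled \cite{lundholm,boulton}. Balthazar, Rodriguez and Yin \cite{bry}
computed the scattering phase numerically. They identified the state near
$E=5$ and many others as metastable, and found a renormalized number of
states growing like $E^{1.88}$ in the range accessible to them. To our
knowledge, the existence of even one resonance or eigenvalue has not been
proved. For the bosonic potential, by contrast, the spectrum is discrete and
the number of levels is asymptotic to $\pi^{-1}E^{3/2}\ln E$ \cite{simon}; a
refined level density was derived in \cite{tomsovic}.

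Our aim is to turn the coexistence of localized and scattering states into a
theorem, and to count the localized states. The idea of counting eigenvalues
together with poles, through the scattering phase, comes from the work of
Selberg, M\"uller and Parnovski on surfaces with cusps
\cite{muller,parnovski}. The supercharge is a Dirac operator with two
crossing domain walls. For a single straight or bent wall, scattering theory
was built from weighted resolvent estimates and current conservation by Chen
and Bal \cite{chenbal} and by Drouot \cite{drouot}, and our construction of
the scattering matrix follows the same pattern. The new difficulty is
uniformity at high energy, where more and more channels open in the valleys.

We first describe the system and state the results. Then we find the form of
solutions far from the center and use it to construct and estimate the
scattering matrix. Next we count the states. Finally we estimate the time
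delay, which shows that many of the states decay.

\subsection*{Description of the system}

\subsubsection*{Hamiltonian and channels}

The supercharge and the hamiltonian act in $L^2(\R^2,\C^2)$ as
\[
Q=\sigma_1p_x+\sigma_2p_y+\sigma_3xy,\qquad
H=Q^2=p_x^2+p_y^2+x^2y^2+x\sigma_1-y\sigma_2 .
\]
Both are essentially self-adjoint on $C_0^\infty$, and $\psi\in L^2$ lies in
the domain of $Q$ whenever $Q\psi\in L^2$ as a distribution
\cite[Proposition 2]{ghh}. We use the spectral parameter $\la$ of $Q$, so
that the energy is $\la^2$. Of the reflections
\[
P_x\psi=\sigma_2\psi(-x,y),\qquad P_y\psi=\sigma_1\psi(x,-y),\qquad
D\psi=\tfrac1{\sqrt2}(\sigma_1-\sigma_2)\psi(y,x),
\]
the first two commute with $Q$ and the third anticommutes with it. It is
therefore enough to describe the valley $x>0$.

Write $Q=\sigma_1p_x+T(x)$ with $T(x)=\sigma_2p_y+\sigma_3xy$. The operator
$T(x)^2=p_y^2+x^2y^2+x\sigma_1$ has the double eigenvalues $2n|x|$,
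$n\ge1$, which we call the closed channels. It also has a simple eigenvalue
$0$, the open channel. For $x>0$ the zero mode is
\[
\Phi_x(y)=(x/\pi)^{1/4}e^{-xy^2/2}\,\xi,\qquad \sigma_1\xi=-\xi,\quad|\xi|=1 .
\]
In the Born--Oppenheimer approximation $Q$ acts on this channel as
$i\partial_x$. Waves thus come in along the two $x$-valleys and leave along
the two $y$-valleys, and the scattering matrix $S(\la)$, defined precisely
below, is a $2\times2$ matrix. The closed channels confine the particle, and
their levels are the localized states of \cite{korcyl}.

Throughout, $r=\sqrt{x^2+y^2}$, $\Box_L=[-L,L]^2$,
$\sigma=(\sigma_1,\sigma_2)$, $\jt=\sqrt{1+t^2}$, and $\|\cdot\|_y$ is the
norm in $L^2(dy)$ at fixed $x$. The letters $c,C$ in estimates denote
positive constants, and $A\lesssim B$ means $A\le CB$.

\subsubsection*{Results}

The first theorem provides the setting.

\begin{theorem}\label{t1}
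The matrix $S(\la)$ is meromorphic in $\C$, unitary on $\R$, and holomorphic
for $\im\la\ge0$, where
\begin{equation}\label{growth}
\|S(\la)\|\le\exp\big(C(1+|\la|)^{1/2}\im\la\big).
\end{equation}
The absolutely continuous spectrum of $H$ is $[0,\infty)$ with multiplicity
four, and there is no singular continuous spectrum. The eigenvalues have
finite multiplicity and no finite accumulation point.
\end{theorem}

The resonances $\la_j$ are the poles of $\det S$, repeated according to their
order, and their widths are $\Gamma_j=-\im\la_j>0$. Let $N_{\rm res}(E)$ be
the number of resonances with $|\la_j|^2\le E$, and $N_{\rm pp}(E)$ the number
of eigenvalues of $H$ in $[0,E]$, with multiplicity. On the real axis we write
$\det S=e^{i\theta}$ with $\theta$ continuous, and we put
\[
\mathcal M(E)=N_{\rm pp}(E)+\frac{\theta(\sqrt E)-\theta(-\sqrt E)}{2\pi},
\qquad
W(E)=\frac2\pi E^{3/2}\Big(\ln E+\frac43(\gamma_E+\ln2-2)\Big),
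\]
where $\gamma_E$ is Euler's constant.

\begin{theorem}\label{t2}
As $E\to\infty$,
\begin{align}
N_{\rm pp}(E)+N_{\rm res}(E)&=W(E)+O(E^{5/4}\ln E),\label{weyl}\\
\mathcal M(E)&=W(E)+O(E^{5/4}\ln E),\label{phase}\\
\sum_{|\la_j|^2\le E}\Gamma_j&=O(E^{5/4}).\label{widths}
\end{align}
\end{theorem}

\begin{theorem}\label{t3}
For all real $\la$ of sufficiently large modulus, the time delay satisfies
$\theta'(\la)\ge c\la^2$. For all sufficiently large $E$,
$N_{\rm res}(E)\ge cE^{3/2}$.
\end{theorem}

By (\ref{widths}), all but a fraction $O(1/\ln E)$ of the states counted in
(\ref{weyl}) have width at most $E^{-1/4}$. By Theorem \ref{t3} and
(\ref{widths}), at least $cE^{3/2}$ of them have
$0<\Gamma_j\le CE^{-1/4}$. The function $\mathcal M$ is the analogue of the
renormalized number of states of \cite{bry}, which refers to one parity
sector. The logarithmic slope of $W$ is about $\frac32+1/(\ln E-0.97)$ and
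equals $1.88$ near $E=37$. This suggests that the exponent fitted there is an
effect of the logarithm.

\subsection*{Solutions far from the center}

In this section we show that at infinity a solution is described by one
amplitude per valley. We call a function \emph{tempered} if
$e^{-Mr}\psi\in L^2$ for some $M$, and \emph{negligible} if
$e^{Mr}\psi\in L^2$ for every $M$.

\subsubsection*{Between the valleys}

Let $(Q-\la)\psi=f$, and let $h\ge0$ be a Lipschitz function with compact
support inside one quadrant. Since
$\sigma_3Q=\sigma_2\partial_x-\sigma_1\partial_y+xy$, the real part of
$\langle h\psi,\sigma_3(Q-\la)\psi\rangle$ gives
\begin{equation}\label{agmon}
\int h\,(|xy|-|\la|)\,|\psi|^2\le\frac12\int|\nabla h||\psi|^2
+\int h|\psi||f| .
\end{equation}
We draw two consequences.

First, suppose that in an open cone $\psi$ is tempered and $f$ is negligible.
Then $\psi$ is negligible in every closed subcone avoiding the axes. Indeed,
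take concentric discs of radii $1,2,\dots,\lfloor\epsilon r\rfloor$ about a
point of the subcone at distance $r$. By (\ref{agmon}), $\int|\psi|^2$ over
one disc is at most $Cr^{-2}\int(|\psi|^2+|f|^2)$ over the next one.
Iterating gains a factor $r^{-\epsilon r}$ in front of $\psi$.

Second, let $f=0$ and $\ell^2\ge32(1+|\la|)$. Then
\begin{equation}\label{corner}
K_\ell:=\int_{|x|,|y|\ge\ell}|\psi|^2\lesssim
\ell^{-4}\int_{r\ge\ell/4}r^{-2}|\psi|^2 .
\end{equation}
To see this, note that $|xy|-|\la|\ge c\ell r$ when $|x|,|y|\ge\ell/4$. Use
(\ref{agmon}) with $h$ equal to $r^{-k}$ times a cutoff that passes from the
region $|x|,|y|\ge2^{1-k}\ell$ to the region $|x|,|y|\ge2^{-k}\ell$, for
$k=1$ and then $k=2$. Each step gains $\ell^{-2}$. A cutoff at infinity can be
removed when the right side of (\ref{corner}) is finite.

\subsubsection*{Along the valleys}

Fix $x_0\ge4$ and put $\mu(x)=\max(x,x_0)$. The self-adjoint operator
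$\hat Q=\sigma_1p_x+T(\mu)$ agrees with $Q$ for $x>x_0$. Decompose
$\psi=c(x)\Phi+w$, where $\Phi=\Phi_{\mu(x)}$ and $w(x,\cdot)\perp\Phi$. The
projection onto $\Phi$ commutes with $\sigma_1$ and has a bounded commutator
with $\hat Q$. Hence
\begin{equation}\label{block}
\hat Q=\begin{pmatrix}i\partial_x&B^*\\B&Q'\end{pmatrix},\qquad
Bc=ic\,\partial_x\Phi,\qquad
\|\partial_x\Phi\|_y=\frac{1_{x>x_0}}{\sqrt8\,x},
\end{equation}
with $Q'$ self-adjoint. Moreover
\begin{equation}\label{gap}
\|Q'w\|\ge\|\mu^{1/2}w\| .
\end{equation}
Indeed, $\hat Q^2=p_x^2+T^2-\mu'y\sigma_2$. On the closed channels
$\|Tw\|_y^2\ge2\mu\|w\|_y^2$ and
$\|\mu yw\|_y^2\le\|Tw\|_y^2+\mu\|w\|_y^2\le\frac32\|Tw\|_y^2$. The last term
of $\hat Q^2$ is thus bounded in expectation by $x_0^{-3/2}\|Tw\|^2$, so
$\|\hat Qw\|^2\ge\frac74\|\mu^{1/2}w\|^2$. Subtracting
$\|B^*w\|^2\le\|w\|^2/128$ gives (\ref{gap}).

\begin{lemma}\label{valley}
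For $\la$ in any given disc there is a holomorphic family
$J_1(\la)=\chi\,e^{-i\la x}(c\Phi+w)$ with $c\in L^\infty$, $c(+\infty)=1$,
$w\in L^2$, such that $(Q-\la)J_1$ is negligible. Here $\chi$ is a cutoff
supported in $|y|<x/2$ and equal to $1$ for $|y|<x/4$ and large $x$. Put
$J_2=P_xJ_1$, $J_3(\la)=DJ_1(-\la)$ and $J_4=P_yJ_3$. If $\psi$ is tempered
and $(Q-\la)\psi$ is negligible, then
\begin{equation}\label{asym}
\psi=a_1J_1+a_2J_2+b_1J_3+b_2J_4+\text{negligible}.
\end{equation}
\end{lemma}

\begin{proof}
Let $M\ge1$, $|\la|<M$ and $x_0=36M^2$. If $e^{i\la x}\psi=c\Phi+w$ and
$e^{i\la x}(\hat Q-\la)\psi=f_0\Phi+f_1$, then (\ref{block}) gives
\[
ic'+B^*w=f_0,\qquad \big(Q'-\la(1+\sigma_1)\big)w+Bc=f_1 .
\]
Conjugation by $\omega_\kappa=e^{\kappa(x-x_0)_+}$ with $|\kappa|\le M$ adds
a term of norm at most $M$ to $Q'$. By (\ref{gap}), the inverse
$\mathcal G=(Q'-\la(1+\sigma_1))^{-1}$ exists on each space
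$\omega_\kappa^{-1}L^2$, with norm at most $2x_0^{-1/2}$. These inverses agree
because the spaces are nested. Eliminating $w=\mathcal G(f_1-Bc)$, we get
\[
ic'=\mathcal Kc+g,\qquad \mathcal K=B^*\mathcal GB,\qquad
g=f_0-B^*\mathcal Gf_1 .
\]
Since $\int\|\partial_x\Phi\|_y^2\,dx=1/(8x_0)$, we have
$\|\omega_\kappa\mathcal Kc\|_{L^1}\le\frac12\|\omega_\kappa c\|_\infty$.

The equation $c=1+i\int_x^\infty\mathcal Kc$ is therefore solved in
$L^\infty$ by a Neumann series, holomorphically in $\la$. With
$w=-\mathcal GBc$ it gives an exact solution for $x>x_0$. This solution is
negligible between the valleys, so multiplication by $\chi$ yields $J_1$.

Now let $\psi$ be as in the statement. After multiplying by $\chi$ we may
assume that it is supported in $x>x_0$, $|y|<x/2$, and its source is still
negligible. For large $M$ both $c$ and $c'$ lie in $\omega_{-M}^{-1}L^2$, so
$\omega_{-M}c$ is bounded. The equation $c=-i\int_{x_0}^x(\mathcal Kc+g)$ is a
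contraction in the norms $\|\omega_\kappa c\|_\infty$ for both $\kappa=-M$ and
$\kappa=0$. Hence $c$ is bounded, $c'\in L^1$, and $a_1=c(+\infty)$ exists.
After subtracting $a_1J_1$ we have $c=i\int_x^\infty(\mathcal Kc+g)$, which is
a contraction for both $\kappa=0$ and $\kappa=M$. Hence
$\omega_Mc\in L^\infty$ and $\omega_Mw\in L^2$. We can take $M$ arbitrarily
large, since increasing $x_0$ changes only a compactly supported piece. So the
remainder is negligible. The other valleys follow by symmetry.
\end{proof}

We call $a=(a_1,a_2)$ the incoming and $b=(b_1,b_2)$ the outgoing amplitudes.
They do not depend on $x_0$ or $\chi$. All the bounds above are locally
uniform in $\la$. If $\psi$ and its source depend holomorphically on $\la$ in
the weighted spaces, then so do the amplitudes and the remainder.

Let $\tilde\psi$ be a second function of this kind, at the parameter
$\bar\la$ and with amplitudes $\tilde a,\tilde b$. Integrating by parts
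against a cutoff $\vartheta(\max(|x|,|y|)/n)$ and letting $n\to\infty$, we
obtain from (\ref{asym})
\begin{equation}\label{green}
\langle\tilde\psi,(Q-\la)\psi\rangle-\langle(Q-\bar\la)\tilde\psi,\psi\rangle
=-i\big(\tilde b^*b-\tilde a^*a\big).
\end{equation}

\subsection*{Scattering matrix}

Here we prove Theorem \ref{t1} and relate the phase $\theta$ to the
probability stored near the center. We use the weight
\[
F_\ell=\omega\cdot(G-\ell)_+,\qquad
G=\max\big(|x|,\,|y|,\,\tfrac23(|x|+|y|)\big),\qquad \ell\ge1 .
\]
Here $\omega$ is a Lipschitz function of the polar angle, equal to $-1$ for
$|y|\le\frac34|x|$ and to $+1$ for $|x|\le\frac34|y|$. The gradient of
$F_\ell$ is bounded by a constant $C_0$ independent of $\ell$. For $G\ge\ell$
we have $F_\ell=\ell-|x|$ in the cones $|y|\le|x|/2$, and $F_\ell=|y|-\ell$ in
the cones $|x|\le|y|/2$.

\subsubsection*{Construction and spectral decomposition}

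For $\nu>0$ let $Q_\nu=e^{-\nu F_1}Qe^{\nu F_1}=Q-i\nu\,\sigma\cdot\nabla F_1$,
a bounded perturbation of $Q$, and let $\im\la>-\nu$. Far in the valley $x>0$
the operator $Q_\nu-\la$ has the block form (\ref{block}) with diagonal
entries $i\partial_x-(\la+i\nu)$ and $Q'+i\nu\sigma_1-\la$. For large $x_0$
both have bounded inverses and the coupling is small. So $Q_\nu-\la$ is
bounded below on functions supported far in that valley, and likewise in the
other three. Far out between the valleys it is bounded below because
$H\ge x^2y^2-r$. A partition of unity with gradients $O(1/r)$ now gives
\[
\|\psi\|\le C_{\la,\nu}\big(\|(Q_\nu-\la)\psi\|+\|(1+r)^{-1}\psi\|\big).
\]
As $(1+r)^{-1}$ is $Q$-compact, $Q_\nu-\la$ has closed range and a
finite-dimensional kernel. It is invertible for large $\im\la$, so it is
Fredholm of index zero in the whole half-plane $\im\la>-\nu$. By the analytic
Fredholm theorem its inverse is meromorphic there.

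For negligible $f$ put
$R(\la)f=e^{\nu F_1}(Q_\nu-\la)^{-1}e^{-\nu F_1}f$. By Lemma \ref{valley}, a
tempered solution of $(Q-\la)\psi=f$ satisfies $e^{-\nu F_1}\psi\in L^2$
exactly when $a=0$. Away from the poles, $R(\la)f$ is therefore the unique
tempered solution with $a=0$. For $\im\la>0$ such a solution lies in $L^2$, so
there are no poles and $R(\la)$ is the resolvent. Since $\nu$ is arbitrary,
$R$ is meromorphic in $\C$. An eigenfunction of $Q$ has $a=b=0$, so it is
negligible and gives an element of $\ker(Q_\nu-\la)$. Hence the eigenvalues
are discrete and of finite multiplicity.

The scattering solutions are
\[
\Psi_k(\la)=J_k-R(\la)(Q-\la)J_k,\qquad k=1,2 .
\]
The incoming amplitude of $\Psi_k$ is the $k$-th unit vector. Its outgoing
amplitude is, by definition, the $k$-th column of $S(\la)$. Thus $S$ is
meromorphic, with no poles for $\im\la>0$. By (\ref{green}),
$S(\bar\la)^*S(\la)=1$, so $S$ is unitary on $\R$ and has no poles there
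either. The points $\bar\la_j$ are the zeros of $\det S$. The reflection $D$
gives $S(-\la)=\sigma_3S(\la)^{-1}\sigma_3$, so $\theta'$ is even.

Let $\la$ be real and not a pole of $R$, let $f\in C_0^\infty$, and let $b$ be
the outgoing amplitude of $R(\la)f$. Formula (\ref{green}) gives
$2\im\langle f,R(\la)f\rangle=|b|^2$ and
$\langle\Psi_k,f\rangle=-i(S^*b)_k$. By Stone's formula,
\begin{equation}\label{expansion}
\langle f,g(Q)f\rangle=\int g(\la)\,|\langle\psi,f\rangle|^2\,d\mathfrak m
\end{equation}
for bounded Borel functions $g$. Here $\int d\mathfrak m$ means the sum over
an orthonormal system of all eigenfunctions $\psi$, plus
$\sum_k\int d\la/2\pi$ over $\psi=\Psi_k(\la)$. Since $\Psi_1$ and $\Psi_2$
are linearly independent, the continuous spectrum of $Q$ is absolutely
continuous and covers $\R$ with multiplicity two. This proves the statements
about $H$ in Theorem \ref{t1}.

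\subsubsection*{Complex energies}

Let $\psi$ be a tempered solution of $Q\psi=\la\psi$ with $\tau=\im\la>0$. Its
current $j=\psi^\dagger\sigma\psi$ obeys
$\operatorname{div}j=-2\tau|\psi|^2$. Integrating
$\operatorname{div}(e^{2\tau F_\ell}j)$ and using (\ref{asym}), we find
\begin{equation}\label{flux}
e^{2\tau\ell}|a|^2-e^{-2\tau\ell}|b|^2
=2\tau\int e^{2\tau F_\ell}\,\psi^\dagger(1-\sigma\cdot\nabla F_\ell)\psi .
\end{equation}
The integral converges because $1-\sigma\cdot\nabla F_\ell$ annihilates the
open channels. We show that it is nonnegative when
$\ell=C(1+|\la|)^{1/2}$ with $C$ large. Put
\[
\mathcal B=\{G\ge\ell,\ \tfrac34\le|y/x|\le\tfrac43\},\qquad
\mathcal C=\{G\ge\ell/2,\ \tfrac12\le|y/x|\le2\}\setminus\mathcal B .
\]
Outside $\mathcal B$ we have $|\nabla F_\ell|\le1$, and on $\mathcal C$ even
$|\nabla F_\ell|\le\frac{2\sqrt2}3<1$. On $\mathcal B\cup\mathcal C$ we have
$|xy|\ge\ell^2/8$. Choose $h=1$ on $\mathcal B$ and $h=0$ outside
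$\mathcal B\cup\mathcal C$, with $|\nabla h|\lesssim1/\ell$. Apply
(\ref{agmon}) to $he^{2\tau F_\ell}$, which is allowed since $\psi$ is
negligible there. For $\ell^2\ge16(1+C_0)|\la|$ this gives
\[
\int_{\mathcal B}e^{2\tau F_\ell}|\psi|^2\lesssim
\ell^{-3}\int_{\mathcal C}e^{2\tau F_\ell}|\psi|^2 .
\]
For large $\ell$ the positive contribution of $\mathcal C$ to (\ref{flux})
thus outweighs that of $\mathcal B$. Hence $|b|\le e^{2\tau\ell}|a|$. This is
(\ref{growth}), and Theorem \ref{t1} is proved.

\subsubsection*{Real energies}

Let $\la$ be real and let $\psi$ be a tempered solution of $Q\psi=\la\psi$.
Put $\cA=|a|^2+|b|^2$. By (\ref{asym}) and (\ref{corner}), $K_\ell$ is finite
for $\ell^2\ge32(1+|\la|)$. The flux through the line $x=\mathrm{const}$ is
then independent of $x>\ell$ and equals $-|a_1|^2$. In terms of the backward
component $\psi^{\rm b}=\frac12(1+\sigma_1)\psi$ this says
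\begin{equation}\label{line}
\|\psi\|_y^2=|a_1|^2+2\|\psi^{\rm b}\|_y^2 .
\end{equation}
The same holds in the other three half-planes. Let $V_\ell$ be the sum of
$2\int|\psi^{\rm b}|^2$ over the four half-planes beyond $\ell$, and put
$Z_\ell=\int_{\Box_\ell}|\psi|^2+V_\ell$. Inclusion and exclusion give
\begin{equation}\label{sojourn}
\cT(\psi):=\lim_{L\to\infty}\Big(\int_{\Box_L}|\psi|^2-L\cA\Big)
=Z_\ell-K_\ell-\ell\cA .
\end{equation}
For a normalized eigenfunction, $\cT=1$. Part (a) of the next lemma is the
analogue of the Maass--Selberg relation.

\begin{lemma}\label{real}
(a) Away from the poles of $R$, $\cT(\Psi_1)+\cT(\Psi_2)=\theta'(\la)$.

(b) If $\ell^2\ge128(1+|\la|)$, then
$K_\ell\le K_{\ell/2}\lesssim\ell^{-6}(Z_\ell+\ell\cA)$.

(c) If $L\ge8\la^2$ and $L$ exceeds an absolute constant, then
\[
\cT(\psi)+L\cA=\big(1+O(L^{-3})\big)\int_{\Box_L}|\psi|^2,\qquad
\int_{\Box_{2L}}|\psi|^2\lesssim\int_{\Box_L}|\psi|^2 .
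\]
\end{lemma}

\begin{proof}
(a) We have $\operatorname{tr}S^*S=2-2\tau\theta'(\la)+O(\tau^2)$ at the point
$\la+i\tau$. Summing (\ref{flux}) over $\Psi_1,\Psi_2$, dividing by $2\tau$
and letting $\tau\to0$ gives
\[
\theta'+4\ell=\sum_k\int\Psi_k^\dagger(1-\sigma\cdot\nabla F_\ell)\Psi_k .
\]
Now let $\ell\to\infty$. The integral over $G>\ell$ tends to zero by
(\ref{asym}). The sets $\{G<\ell\}$ and $\Box_\ell$ differ only between the
valleys, and $\cA=2$ for each $\Psi_k$. This proves (a).

(b) By (\ref{line}),
$\int_{r\ge\ell/8}r^{-2}|\psi|^2\lesssim\ell^{-2}(Z_\ell+\ell\cA)$. Apply
(\ref{corner}) at $\ell/2$.

(c) Use (\ref{block}) with $x_0=L/2$ and write $\psi=c\Phi+w$. Let $\eta(x)$
rise linearly from $0$ at $L/2$ to $1$ at $L$. Then
$(Q'-\la)\eta w=-B\eta c-i\eta'\sigma_1w$, and $|\la|\le\frac12\sqrt{x_0}$.
Put $I=\int_{L/2<x<L}|\psi|^2$. From (\ref{gap}),
\[
L\|\eta w\|^2\lesssim\int\eta^2|c|^2x^{-2}\,dx+L^{-2}I .
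\]
Since $\|\psi^{\rm b}\|_y\le\|w\|_y$, equation (\ref{line}) gives
$|c|^2\le|a_1|^2+\|w\|_y^2$, and also $L|a_1|^2\le2I$. Hence
$\|\eta w\|^2\lesssim L^{-3}I$. Summing over the valleys, with
$Y=\int_{\Box_L}|\psi|^2$, we get
\[
V_L\lesssim L^{-3}(Y+K_{L/2}),\qquad L\cA\lesssim Y+K_{L/2}.
\]
Part (b) then yields $K_{L/2}\lesssim L^{-6}Y$. Both claims follow from
(\ref{sojourn}) and (\ref{line}).
\end{proof}

\subsection*{Counting the states}

In this section we prove Theorem \ref{t2}, first for the phase and then for
the poles.

\subsubsection*{Scattering phase}

Let $E_0$ be large, let $E\in[E_0/2,2E_0]$, and put
\[
d=E_0^{-1/4},\qquad q_0=2E_0^{1/4},\qquad L=20E_0 .
\]
Let $\varphi_0$ be a fixed real bump function, rescaled to have support in
$[-d,d]$ and $\int\varphi_0^2=1$. Put $\Lambda=1_{[-L,L]}*\varphi_0^2$. With
$\Pi_E=1_{H\le E}$, the expansion (\ref{expansion}) gives
\[
n(E):=\Tr\big(\Lambda(x)\Lambda(y)\Pi_E\big)
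=\int_{\la^2\le E}\langle\psi,\Lambda(x)\Lambda(y)\psi\rangle\,d\mathfrak m .
\]
This is finite by local ellipticity. The weight lies between the indicators of
$\Box_{L-d}$ and $\Box_{L+d}$, and
$\int_{\la^2\le E}\cA\,d\mathfrak m=4\sqrt E/\pi$. So Lemma \ref{real} gives
\begin{equation}\label{nM}
n(E)\big(1+O(L^{-3})\big)=\mathcal M(E)+\frac{4L\sqrt E}\pi+O(d\sqrt E).
\end{equation}

We evaluate $n$ by freezing the coefficients in small cells and comparing
Riesz means, in the manner of the inequalities of Berezin and Kr\"oger
\cite{berezin,kroger}. The cell cutoffs $\varphi$ are of three kinds:
\begin{itemize}
\item core cells $\varphi_0(x-q_1)\varphi_0(y-q_2)$ with $|q_1|,|q_2|\le q_0$;
\item valley cells $\varphi_0(x-q)\Lambda(y)^{1/2}$ with $q_0\le|q|\le L$, and
the same with $x$ and $y$ exchanged;
\item corner cells $\varphi_0(x-q_1)\varphi_0(y-q_2)$ with
$q_0\le|q_1|,|q_2|\le L$.
\end{itemize}
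Integrating over the centers, we have
$\Lambda(x)\Lambda(y)=(\int_{\rm core}+\int_{\rm valley}-\int_{\rm corner})
\varphi^2\,dq$. Also $|(\Lambda^{1/2})'|^2\le\frac12\sup|\Lambda''|\lesssim
d^{-2}$. Hence $\int|\nabla\varphi|^2dq\lesssim d^{-2}1_{\Box_{L+d}}$, and
Lemma \ref{real}(c) gives
\begin{equation}\label{grad}
\int\Tr\big(|\nabla\varphi|^2\Pi_E\big)\,dq\lesssim E_0^{1/2}\,n(E).
\end{equation}

In a core cell let $H_0=p_x^2+p_y^2+q_1^2q_2^2$. In a valley cell let
$H_0=p_x^2+T(q)^2$, or its image under $D$. On functions supported in the
cell,
\[
H_-\le H\le H_+,\qquad H_\pm=(1\pm\epsilon)H_0\pm\epsilon E_0,\qquad
\epsilon=CE_0^{-1/2}.
\]
In the core this holds because $|H-H_0|\lesssim q_0^3d+q_0$. In a valley,
$H-H_0=(x^2-q^2)y^2+(x-q)\sigma_1-y\sigma_2$. The inequalities
\[
|x^2-q^2|\le3d|q|,\qquad |y|\le d|q|y^2+\frac1{4d|q|},\qquad
q^2y^2\le H_0+|q|
\]
then give $\pm(H-H_0)\le4dq_0^{-1}H_0+1$.

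The frozen traces are explicit. For $E\in[E_0/4,5E_0]$, the integral of
$\Tr\varphi1_{H_0\le E}\varphi$ over core and valley cells is
\[
n_0(E)=\frac1{2\pi}\int_{\Box_{q_0}}(E-q_1^2q_2^2)_+\,dq
+\frac4\pi\int_{q_0}^L\Big(E^{1/2}+2\sum_{n\ge1}(E-2nq)_+^{1/2}\Big)dq
+O(\ln E_0).
\]
The error comes from the factor $\Lambda(y)$. The modes that contribute have
$\langle y^2\rangle\lesssim E_0^{1/2}$, so this factor removes a fraction
$O(E_0^{-3/2})$ of their norm. The first integral equals
\[
\frac2\pi\int_0^{\sqrt E}(E-m^2)\ln\frac{q_0^2}m\,dm
=\frac{4E^{3/2}}{3\pi}\Big(\ln\frac{q_0^2}{\sqrt E}+\frac43\Big).
\]
The second equals
$\frac4\pi(L-q_0)\sqrt E+\frac{8}{3\pi}E^{3/2}\sum_{n\le M}n^{-1}(1-n/M)^{3/2}$,
where $M=E/(2q_0)$. Since
$\int_0^1((1-u)^{3/2}-1)u^{-1}du=2\ln2-\frac83$, the sum is
$\ln M+\gamma_E+2\ln2-\frac83+O(1/M)$. On adding the two parts $\ln q_0$
cancels, and
\begin{equation}\label{n0}
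n_0(E)=W(E)+\frac{4L\sqrt E}\pi+O(E_0^{3/4}).
\end{equation}

Every solution of $H\psi=\la^2\psi$ satisfies
\begin{equation}\label{ims}
\langle\varphi\psi,H\varphi\psi\rangle
=\la^2\|\varphi\psi\|^2+\big\||\nabla\varphi|\psi\big\|^2 .
\end{equation}
For a core or valley cell this gives
$(E'-\la^2)\|\varphi\psi\|^2\le
\langle\varphi\psi,(E'-H_-)_+\varphi\psi\rangle+\||\nabla\varphi|\psi\|^2$.
Integrating and using (\ref{expansion}), we obtain
\begin{equation}\label{upper}
\int_{\la^2\le E}(E'-\la^2)\|\varphi\psi\|^2d\mathfrak m
\le\Tr\varphi(E'-H_-)_+\varphi+\Tr\big(|\nabla\varphi|^2\Pi_E\big).
\end{equation}
Take $E'=2E$ and integrate over the cells. By (\ref{grad}) and (\ref{n0}),
$E_0\,n(E)\lesssim E_0^{5/2}\ln E_0+E_0^{1/2}n(E)$. Hence
$n(E)\lesssim E_0^{3/2}\ln E_0$.

Taking $E'=E$ in (\ref{upper}) bounds $\Tr\varphi(E-H)_+\varphi$ from above.
The same argument, applied to the generalized eigenfunctions of $H_0$, bounds
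it from below:
\[
\Tr\varphi(E-H)_+\varphi\ge\Tr\varphi(E-H_+)_+\varphi
-2\Tr\big(|\nabla\varphi|^21_{H_0\le E}\big).
\]
In a corner cell $H\ge x^2y^2-r\ge2E$, so (\ref{ims}) gives
$\Tr\varphi(E-H)_+\varphi\le\Tr(|\nabla\varphi|^2\Pi_E)$. After integration
over the cells, all gradient terms are $O(E_0^2\ln E_0)$, and so is the effect
of replacing $H_\pm$ by $H_0$. Therefore
\[
\int_0^En(e)\,de=\int_0^En_0(e)\,de+O(E_0^2\ln E_0).
\]
Since $n$ is increasing, $n(E_0)$ lies between the left and right difference
quotients of the left side. With step $E_0^{3/4}$ and (\ref{n0}), they give
$n(E_0)=n_0(E_0)+O(E_0^{5/4}\ln E_0)$. Together with (\ref{nM}) and
(\ref{n0}) this proves (\ref{phase}).

\subsubsection*{From the phase to the poles}

The argument is a version of Carleman's formula. Let $z_j=\bar\la_j$, and
choose $\rho\ge1$ different from all $|z_j|$. The functions
\[
\beta_j(z)=\frac{z-z_j}{z-\bar z_j}\cdot\frac{\rho^2-z_jz}{\rho^2-\bar z_jz},
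\qquad|z_j|<\rho,
\]
have modulus one on the boundary of the upper half-disc of radius $\rho$. By
(\ref{growth}) and the maximum principle, for a suitable $A=C\rho^{1/2}$ the
harmonic function
\[
v(z)=-\ln\Big|e^{iAz}\det S(z)\Big/\prod_j\beta_j(z)\Big|
\]
is nonnegative in the half-disc and vanishes on its diameter. Its inward
normal derivative at a real point $t$ is
\begin{equation}\label{normal}
\partial_nv(t)=\theta'(t)+A-\sum_{|z_j|<\rho}2\Gamma_j
\Big(\frac1{|t-z_j|^2}-\frac{\rho^2}{|\rho^2-z_jt|^2}\Big)\ \ge0 .
\end{equation}
At $t=0$ every term of the sum is positive. Hence
$\partial_nv(0)\lesssim\rho^{1/2}$ and
$\sum_{|z_j|<\rho/2}\Gamma_j|z_j|^{-2}\lesssim\rho^{1/2}$. The second bound
proves (\ref{widths}).

The Poisson formula for the odd extension of $v$ reads
\[
\partial_nv(t)=\frac{2\rho(\rho^2-t^2)}\pi\int_0^\pi
\frac{v(\rho e^{i\alpha})\sin\alpha}{|\rho e^{i\alpha}-t|^4}\,d\alpha .
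\]
So $\partial_nv(t)\lesssim\partial_nv(0)$ for $|t|\le\rho/2$. With
(\ref{widths}), equation (\ref{normal}) becomes the Breit--Wigner formula
\[
\theta'(t)=\sum_{|z_j|<\rho}\frac{2\Gamma_j}{|t-z_j|^2}+O(\rho^{1/2}),
\qquad|t|\le\rho/2 .
\]
Put $P(u)=(\theta(u)-\theta(-u))/2\pi$. Integration gives
$P(u)=\sum_j\omega_j(u)+O(\rho^{3/2})$ for $u\le\rho/2$, where $\pi\omega_j(u)$
is the angle subtended by $[-u,u]$ at $z_j$. Its cotangent is
$(|z_j|^2-u^2)/(2u\Gamma_j)$, so
\[
\big|\omega_j(u)-1_{|z_j|\le u}\big|\le\frac{\Gamma_j}{\big||z_j|-u\big|}.
\]
Take $\rho\in[4\sqrt E,5\sqrt E]$ and $u=\sqrt E\pm E^{1/4}$. By
(\ref{widths}),
\begin{equation}\label{sandwich}
P(\sqrt E-E^{1/4})-CE\le N_{\rm res}(E)\le P(\sqrt E+E^{1/4})+CE .
\end{equation}
Now add $N_{\rm pp}$, which is increasing, and apply (\ref{phase}) at the two
shifted energies. This proves (\ref{weyl}) and completes Theorem \ref{t2}.

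\subsection*{Time delay}

It remains to prove Theorem \ref{t3}. The mechanism is that a fast wave coming
from $x=+\infty$ crosses the center without changing its spin. In the opposite
valley that spin occurs only in closed channels, where the wave travels a
distance of order $\la^2$ before turning back.

Let $\la>0$ be large and not a pole of $R$. Put $\Psi=\Psi_1(\la)$,
$\ell=12(1+\la)^{1/2}$ and $\cN^2=Z_\ell(\Psi)+1$. We will prove
\begin{equation}\label{goal}
\cN\ge c\la .
\end{equation}
This suffices. By (\ref{sojourn}) and Lemma \ref{real}(b), it gives
$\cT(\Psi_1)\ge c\la^2$, and the same holds for $\Psi_2=P_x\Psi_1$. Then
$\theta'(\la)\ge c\la^2$ by Lemma \ref{real}(a). The bound extends to all
large $|\la|$ by continuity and evenness, and (\ref{sandwich}) gives
$N_{\rm res}(E)\ge cE^{3/2}$.

Since $a_2=0$ for $\Psi$, equation (\ref{line}) and its analogues show that
\begin{equation}\label{control}
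\int_{x>\ell}|\Psi^{\rm b}|^2+\int_{|x|<\ell}\frac{|\Psi|^2}{1+y^2}
+\int_{x<-\ell}|\Psi|^2\lesssim\cN^2 .
\end{equation}
We write spinors as $(u,v)=u\xi+v\sigma_3\xi$, so that $v$ is the backward
component for $x>\ell$. With $A=\partial_y+xy$,
\[
Q(u,v)=(i\partial_xu+A^*v,\ Au-i\partial_xv).
\]

\subsubsection*{Crossing the center}

We test $\Psi$ against a Gaussian beam. Put $x=\la^{1/2}t$ and
$y=\la^{-1/4}\eta$. Let $\zeta(t)$ be the solution of
$\ddot\zeta+t^2\zeta=0$ with $\zeta\sim t^{-1/2}e^{-it^2/2}$ as $t\to+\infty$.
For $t>0$ it is a multiple of $t^{1/2}H^{(2)}_{1/4}(t^2/2)$. Then
$\beta=i\dot\zeta/\zeta$ satisfies $\dot\beta=i(\beta^2-t^2)$, and the
Wronskian gives $\re\beta=|\zeta|^{-2}$.

By the asymptotics of Bessel functions, $|\zeta|\lesssim\jt^{-1/2}$ and
$|\dot\zeta|\lesssim\jt^{1/2}$ on all of $\R$. With the Wronskian, this shows
that $\re\beta$ and $|\beta|$ are both comparable to $\jt$. As $t\to+\infty$
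we have $\beta=t-i/(2t)+O(t^{-3})$, and so $\dot\beta=1+O(t^{-2})$. The
function
\[
\phi=\la^{1/8}\pi^{-1/4}\zeta^{-1/2}e^{-it^2/4}e^{-\beta\eta^2/2}
\]
solves $2i\la\,\partial_x\phi=-A^*A\phi$ and has $\|\phi\|_y=1$. With the
appropriate branch of the root, $\|\phi\xi-\Phi_x\|_y\to0$ as $x\to+\infty$.

Let $\vartheta(t)$ be smooth, equal to $1$ for $t\le-1$ and to $0$ for
$t\ge0$. Put
\[
\phi_1=\frac{A\phi}{2\la}=\frac12\la^{-3/4}(t-\beta)\eta\,\phi,\qquad
\phi_2=-\frac{i\vartheta}{2\la}\,\partial_x\phi_1,\qquad
U=e^{-i\la x}(\phi,\ \phi_1+\phi_2).
\]
A direct computation gives
\[
\mathcal E:=(Q-\la)U=e^{-i\la x}
\big(A^*\phi_2,\ -i(1-\vartheta)\partial_x\phi_1-i\partial_x\phi_2\big).
\]
All these functions are $\phi$ times polynomials in $\eta$. In the norm
$\|\cdot\|_y$, each $\partial_x$ costs at most a factor $\la^{-1/2}\jt$, each
$A$ or $A^*$ a factor $\la^{1/4}\jt^{1/2}$, and each $y$ a bounded factor.
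Hence
\[
\|\phi_1\|_y\lesssim\la^{-3/4}\jt^{1/2},\qquad
\|A^*\phi_2\|_y\lesssim\la^{-2}\jt^2,\qquad
\|\partial_x\phi_2\|_y\lesssim\la^{-11/4}\jt^{5/2}.
\]
For $t\ge-1$ the asymptotics of $\beta$ give the better bound
$\|\partial_x\phi_1\|_y\lesssim\la^{-5/4}\jt^{-5/2}$.

Let $X=\la^{4/5}$. These bounds show that $(1+|y|)\mathcal E$ has $L^2$ norm
$O(1/\la)$ on $x\ge-2X$. For $x\ge0$, $\mathcal E$ has only a backward
component. Let $\chi(x)$ rise linearly from $0$ at $-2X$ to $1$ at $-X$.
Integration by parts, as in (\ref{green}), leaves only the boundary term at
$x=+\infty$:
\[
|\langle(Q-\la)\chi U,\Psi\rangle|=|a_1|=1 .
\]
By (\ref{control}), the term $\chi\mathcal E$ contributes $O(\cN/\la)$. On the
support of $\chi'$ we have $\|\phi_1+\phi_2\|_y\lesssim\la^{-3/5}$, so the
second component of $\chi'U$ contributes
$O(X^{-1/2}\la^{-3/5}\cN)=O(\cN/\la)$.

For the first component put $s=-x$, and expand $\Psi=(u,v)$ in the normalized
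Hermite functions $h_n$ of frequency $s$, with coefficients $u_n(s)$ and
$v_n(s)$. The ratio $\beta/|t|$ stays in a compact subset of the right
half-plane. So the Hermite coefficients of $\phi$ decay uniformly, faster than
any power of $n$. Thus, for every $k$,
\begin{equation}\label{beam}
1\le C\,\frac\cN\la+C_k\sum_{n\ge0}(n+1)^{-k}\,
\frac1X\int_X^{2X}|u_n|\,ds .
\end{equation}

\subsubsection*{Motion in the closed channels}

We write $O_n$ for bounds whose constants grow at most polynomially in $n$.
In view of (\ref{beam}), the bound (\ref{goal}) follows from
\begin{equation}\label{mode}
\frac1X\int_X^{2X}|u_n|\,ds=O_n(\cN/\la).
\end{equation}
Let $X_n=\la^2/(8(n+3))$. If $X_n<X$, then $n+3>\la$ for large $\la$, and
(\ref{mode}) follows from (\ref{control}). So let $X_n\ge X$ and
$X\le s\le2X_n$.

Put $m_n=\sqrt{2(n+1)s}$ and $\kappa_n=\frac14\sqrt{n(n-1)}$. Then
$\partial_sh_n=(\kappa_nh_{n-2}-\kappa_{n+2}h_{n+2})/s$, and the equation
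$Q\Psi=\la\Psi$ reads
\begin{align*}
u_n'&=i\la u_n+im_nv_{n+1}+(\kappa_nu_{n-2}-\kappa_{n+2}u_{n+2})/s,\\
v_{n+1}'&=-i\la v_{n+1}-im_nu_n+(\kappa_{n+1}v_{n-1}-\kappa_{n+3}v_{n+3})/s .
\end{align*}
Terms with negative indices are absent. Let $k_n=\sqrt{\la^2-m_n^2}$ and
$\rho_n=m_n/(\la+k_n)$. In our range $\la/\sqrt2\le k_j\le\la$ for $j\le n+2$.
The outward amplitude $g_n=u_n+\rho_nv_{n+1}$ satisfies
\[
g_n'=ik_ng_n+\frac{\kappa_ng_{n-2}-\kappa_{n+2}g_{n+2}}s
+\sum_{j=n-1,\,n+1,\,n+3}e_jv_j,
\]
with $e_j=O_n(\la^{-1}s^{-1/2})$ and $e_j'=O_n(\la^{-1}s^{-3/2})$. We remove
the couplings by putting
\[
\tilde g_n=g_n+\alpha_-g_{n-2}+\alpha_+g_{n+2}+\sum_j\delta_jv_j,
\]
where
\[
\alpha_-=\frac{-\kappa_n}{is(k_{n-2}-k_n)},\qquad
\alpha_+=\frac{\kappa_{n+2}}{is(k_{n+2}-k_n)},\qquad
\delta_j=\frac{e_j}{i(\la+k_n)} .
\]
Since $k_{n\pm2}-k_n=\mp4s/(k_n+k_{n\pm2})$, we have
$\alpha_\pm=O_n(\la s^{-2})$ and $\delta_j=O_n(\la^{-2}s^{-1/2})$. Their
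derivatives are smaller by a factor $1/s$. The equations above also give
\[
g_{n\pm2}'-ik_{n\pm2}g_{n\pm2}=O_n(s^{-1})\|\Psi\|_y,\qquad
v_j'+i\la v_j=O_n(s^{1/2})\|\Psi\|_y .
\]
Therefore
\[
\tilde g_n'-ik_n\tilde g_n=O_n(\la s^{-3}+\la^{-2})\,\|\Psi\|_y .
\]
As $k_n$ is real, $|\tilde g_n(s)|$ is at most its mean over $[X_n,2X_n]$ plus
the integral of the modulus of the right side over $[X,2X_n]$. By the
Cauchy--Schwarz inequality and (\ref{control}),
\[
|\tilde g_n(s)|=O_n\big(X_n^{-1/2}+\la X^{-5/2}+\la^{-2}X_n^{1/2}\big)\,\cN
=O_n(\cN/\la).
\]
Finally, on $[X,2X]$ we have
$|u_n-\tilde g_n|=O_n(s^{1/2}/\la+\la s^{-2})\|\Psi\|_y
=O_n(\la^{-3/5})\|\Psi\|_y$. The mean of $\|\Psi\|_y$ over that interval is
$O(\la^{-2/5}\cN)$. This proves (\ref{mode}), and with it Theorem \ref{t3}.

\subsection*{Conclusion}

We have shown that a discrete family of localized states does coexist with the
continuum of the supersymmetric $x^2y^2$ system, provided that resonances are
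counted along with eigenvalues. Their number obeys a two-term Weyl law whose
leading term is twice that of the bosonic system, and almost all of them are
narrow. The same law governs the renormalized number of states, so its true
growth is $E^{3/2}\ln E$.

The localized states are not all bound states. A wave of high energy entering
through a valley is always caught in the closed channels for a time of order
at least $\la^2$. This forces at least $cE^{3/2}$ poles off the real axis,
which is the full count up to a logarithm.

We have not decided whether $N_{\rm pp}$ vanishes identically, so the
existence of an exactly normalizable state in this model remains open. It
would also be interesting to know whether the logarithm can be restored in the
lower bound for $N_{\rm res}$, and whether the time delay argument extends to
the scattering sectors of SYMQM.

\begin{thebibliography}{99}
\bibitem{bfss} T. Banks, W. Fischler, S. H. Shenker, L. Susskind,
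Phys. Rev. D 55 (1997) 5112.
\bibitem{openai} OpenAI, \emph{Positive eigenvalues of the relative $SU(2)$
BFSS Hamiltonian}, preprint (2026), github.com/openai/math.
\bibitem{sethi} S. Sethi, \emph{Bound states in the continuum},
arXiv:2612.45589.
\bibitem{bajaj} K. Bajaj, H. W. Lin, \emph{Solving the $SU(2)$ BFSS model},
arXiv:2611.14512.
\bibitem{dwln} B. de Wit, M. L\"uscher, H. Nicolai, \emph{The supermembrane is
unstable}, Nucl. Phys. B 320 (1989) 135.
\bibitem{ghh} G. M. Graf, D. Hasler, J. Hoppe, \emph{No zero energy states for
the supersymmetric $x^2y^2$ potential}, arXiv:math-ph/0109032.
\bibitem{korcyl} P. Korcyl, \emph{Classical trajectories and quantum
supersymmetry}, arXiv:hep-th/0610105.
\bibitem{lundholm} D. Lundholm, \emph{On the geometry of supersymmetric
quantum mechanical systems}, arXiv:0710.2881.
\bibitem{boulton} L. Boulton, M. P. Garc\'ia del Moral, A. Restuccia,
\emph{Spectral properties in supersymmetric matrix models}, arXiv:1011.4791.
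\bibitem{bry} B. Balthazar, V. A. Rodriguez, X. Yin, \emph{Hamiltonian
truncation study of supersymmetric quantum mechanics: S-matrix and metastable
states}, arXiv:1610.07275.
\bibitem{simon} B. Simon, Ann. Phys. 146 (1983) 209; J. Funct. Anal. 53 (1983)
84.
\bibitem{tomsovic} S. Tomsovic, \emph{The level density of a special quartic
oscillator}, J. Phys. A 24 (1991) L733.
\bibitem{muller} W. M\"uller, \emph{Spectral geometry and scattering theory
for certain complete surfaces of finite volume}, Invent. Math. 109 (1992) 265.
\bibitem{parnovski} L. Parnovski, \emph{Spectral asymptotics of Laplace
operators on surfaces with cusps}, Math. Ann. 303 (1995) 281.
\bibitem{chenbal} B. Chen, G. Bal, \emph{Scattering theory of topologically
protected edge transport}, arXiv:2307.13540.
\bibitem{drouot} A. Drouot, \emph{Reflectionless edge states in Dirac models
of topological insulators}, arXiv:2609.16949.
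\bibitem{berezin} F. A. Berezin, \emph{Covariant and contravariant symbols of
operators}, Izv. Akad. Nauk SSSR Ser. Mat. 36 (1972) 1134.
\bibitem{kroger} P. Kr\"oger, \emph{Upper bounds for the Neumann eigenvalues
on a bounded domain in Euclidean space}, J. Funct. Anal. 106 (1992) 353.
\end{thebibliography}

\end{document}
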